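\documentclass[10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\softO}{\tilde{\mathcal{O}}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Stair}{\textnormal{\textsc{Staircase}}}

\title{A Staircase Algorithm for the Integral Quickest Transshipment Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anapolska, van den Boom, B\"using and Gersing showed that an integral quickest transshipment in a network with $n$ nodes, $m$ arcs and $k$ terminals can be computed in $\softO(m^2k^5+m^4k^2)$ time, where $\softO$ hides polylogarithmic factors. Their proof builds on the algorithm of Hoppe and Tardos and uses two families of parametric networks, strong map sequences and Megiddo's parametric search. We give a short proof that needs none of these. A single recursion yields a flow whose rates are integers and change only at a few, possibly fractional, times. Rounding one small static flow then makes these times integral. The runtime also drops to $\softO(m^2k^5+m^3k^3+m^3n)$, which matches the bound known for fractional solutions.
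\end{abstract}

\section{Introduction}

In a flow over time, each arc limits the rate at which flow may enter it and delays that flow by a transit time. The model goes back to Ford and Fulkerson~\cite{FF62}, who computed maximum flows over time with one static minimum cost flow. In the \emph{quickest transshipment problem}, several sources hold supplies, several sinks have demands, and all of these must be met as early as possible. Skutella~\cite{Sku23} surveys the area.

Hoppe and Tardos~\cite{HT00} gave the first strongly polynomial algorithm, and its output is integral. It splits terminals into copies, attached by arcs of carefully chosen capacity and transit time, until a lexicographically maximum flow over time meets all balances. Each capacity and each transit time is found by submodular function minimization (SFM) inside Megiddo's parametric search~\cite{Meg79}.

Fractional solutions have turned out to be easier. For a given time horizon, one SFM suffices~\cite{SS17}. Schl\"oter, Skutella and Tran~\cite{SST22} find the optimal horizon, and a fractional solution, in $\softO(m^2k^5+m^3k^3+m^3n)$ time. Kamiyama~\cite{Kam26} recently gave a simpler but slower method for finding the horizon.

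For integral solutions, Anapolska, van den Boom, B\"using and Gersing~\cite{ABBG25} lowered the runtime from $\softO(m^4k^{15})$ to $\softO(m^2k^5+m^4k^2)$. They keep the algorithm of Hoppe and Tardos and accelerate both of its searches by showing that suitably restricted submodular functions form strong map sequences. The result uses $\bigO(k^2)$ SFMs and $\bigO(k^2)$ runs of Megiddo's method. They leave open whether the runtime for fractional solutions can be matched.

\subsection*{Our Contribution}

We prove the theorem of~\cite{ABBG25} by a direct argument, and we obtain the runtime of the fractional problem along the way (Theorem~\ref{thm:main}). Two observations make the proof short.
\begin{itemize}
\item \emph{Integrality can wait until the end.} If integer rates change only a few times, the flow is fractional on only a few arcs of the time-expanded network, and these can be rounded explicitly. We may therefore split terminals at arbitrary real times, and no capacity parameter is needed.
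\item \emph{A violated set is a place to split the problem.} We never search for the last feasible parameter value. We solve one equation and perform one SFM, and either outcome of the SFM shrinks the problem. Fewer than $2k$ SFMs are needed in total.
\end{itemize}
Sources and sinks are treated alike throughout. We use no lemma of~\cite{ABBG25} or~\cite{HT00}. Like~\cite{ABBG25}, we take the optimal horizon from~\cite{SST22} and use standard algorithms for minimum cost flows and SFM. The only other routine we need rounds a static flow.

Several ingredients have earlier sources. Splitting a terminal by a delay is an idea of Hoppe and Tardos, and Lemma~\ref{lem:flow} adapts their construction of lexicographically maximum flows; see also~\cite{FT98,Sku23}. Averaging over unit intervals is the usual link between continuous and discrete time~\cite{FT98}. Increments along a monotone path are the output of the greedy algorithm for submodular functions on products of chains~\cite{Bac19}, and our recursion follows the pattern of Fujishige's decomposition algorithm~\cite{Fuj80}. The count in Lemma~\ref{lem:root} is a lemma of Goemans~\cite{Rad98}, which was applied to breakpoints of parametric flows in~\cite{SST22}.

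\section{Preliminaries}\label{sec:prelim}

We are given a connected directed graph $(V,A)$ with \emph{capacities} $u_a\in\mathbb N$ and \emph{transit times} $\tau_a\in\mathbb N_0$. A nonempty set $S\subseteq V$ of \emph{terminals} carries nonzero integer \emph{balances} $b(t)$ that sum to zero. Terminals with positive balance are \emph{sources}, and the others are \emph{sinks}. Let $n=|V|$, $m=|A|$ and $k=|S|$, so that $k\le n\le m+1$. As usual, we assume that no arc enters a source or leaves a sink. To achieve this, move each balance to a new node, attached by an arc of transit time $0$ and capacity $\sum_a u_a$.

A \emph{flow over time} with \emph{horizon} $T$ consists of inflow rates $f_a\colon\R\to[0,u_a]$ that vanish outside $[0,T-\tau_a)$. The \emph{excess} of a node $v$ at time $\theta$ is
\[
\ex_f(v,\theta)=\sum_{a\text{ enters }v}\int_{-\infty}^{\theta-\tau_a}f_a\;-\sum_{a\text{ leaves }v}\int_{-\infty}^{\theta}f_a ,
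\]
and it must be zero at all times if $v\notin S$. The flow is a \emph{transshipment} if $\ex_f(t,T)=-b(t)$ for all $t\in S$. A horizon is \emph{feasible} if it admits a transshipment, and we assume that some horizon does. A transshipment is \emph{integral} if $T$ is an integer and each $f_a$ equals a constant integer on each interval $[j,j+1)$, $j\in\mathbb Z$. An \emph{integral quickest transshipment} is an integral transshipment with the smallest horizon. Step functions are stored as lists of their jumps.

Runtimes count arithmetic operations, including rounding to an integer. We cite four algorithms.
\begin{enumerate}[({A}1)]
\item The smallest feasible real horizon $T^*$ can be computed in $\softO(m^2k^5+m^3k^3+m^3n)$ time~\cite{SST22}.
\item For integer capacities and rational costs, an integer minimum cost circulation and optimal node potentials can be computed in $\softO(m^2)$ time~\cite{Orl93}.
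\item A submodular set function on $k$ elements can be minimized with $\softO(k^3)$ evaluations and $\softO(k^4)$ further operations~\cite{LSW15}.
\item Suppose that $K$ arcs carry values whose net inflow is an integer at every node. In $\softO(K)$ time, each value can be rounded up or down to an integer so that no net inflow changes. This is cycle canceling with dynamic trees~\cite{ST83}; see~\cite{KP15}.
\end{enumerate}

\subsection*{Cuts over Time}

We recall the standard duality between static flows and cuts over time; see~\cite{Sku23}. A \emph{cut} is a vector $\pi\in\R^V$, which assigns a time to each node. We define its capacity, and the least capacity for prescribed terminal times $p\in\R^S$, by
\[
c(\pi)=\sum_{a=(v,w)}u_a\max\{0,\pi_w-\pi_v-\tau_a\},\qquad F(p)=\min\{c(\pi):\pi|_S=p\}.
\]
A \emph{static flow} is a vector $x\in\R^A$ with $0\le x\le u$ that is conserved outside $S$. Its \emph{residual arcs} are the arcs $a$ with $x_a<u_a$, of length $\tau_a$, and the reverses of the arcs $a$ with $x_a>0$, of length $-\tau_a$. We write $\tau_e$ for the length of a residual arc $e$. For $\pi|_S=p$, consider
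\begin{equation}\label{eq:value}
\sum_{a=(v,w)}x_a(\pi_w-\pi_v-\tau_a).
\end{equation}
By conservation, this is an affine function of $p$ that does not depend on the other entries of $\pi$. Maximizing it over $x$ is a minimum cost circulation problem in the graph with all terminals merged, and the dual linear program is the one defining $F(p)$. So the maximum is $F(p)$, and $F$ is continuous, being the maximum of finitely many affine functions. We call maximizers $x$ and minimizers $\pi$ \emph{optimal for $p$}. By (A2), we find both, with $x$ integral, in $\softO(m^2)$ time. By complementary slackness, $x$ and $\pi$ are both optimal if and only if
\begin{equation}\label{eq:slack}
\pi_w-\pi_v\le\tau_e\qquad\text{for every residual arc $e=(v,w)$ of $x$.}
\end{equation}
In particular, for a constant vector $p$, the zero flow and the constant cut are optimal, and $F(p)=0$.

For any flow over time $f$ and any cut $\pi$, summing the excesses $\ex_f(v,\pi_v)$ over all nodes gives
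\begin{equation}\label{eq:cut}
\sum_{t\in S}\ex_f(t,\pi_t)=\sum_{a=(v,w)}\int_{\pi_v}^{\pi_w-\tau_a}f_a\;\le\; c(\pi),
\end{equation}
where the integrals are oriented.

From now on, fix a feasible integer horizon $T$, and define
\[
G(p)=F(p)+\frac1T\sum_{t\in S}b(t)\,p_t .
\]
Note that $G(\zero)=G(T\one)=0$. For $p\le q$, a \emph{corner} of the box $[p,q]$ is a point $r$ with $r_t\in\{p_t,q_t\}$ for all $t$. The symbols $\vee$ and $\wedge$ denote the coordinatewise maximum and minimum.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(i)]
\item $G$ is submodular, that is, $G(p\vee q)+G(p\wedge q)\le G(p)+G(q)$ for all $p,q$.
\item If $\pi$ and $\pi'$ are optimal for $p$ and $q$, respectively, and $p\le q$, then so are $\pi\wedge\pi'$ and $\pi\vee\pi'$.
\item $G\ge0$ on the corners of $[\zero,T\one]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each term of $c$ is a convex function of a difference $\pi_w-\pi_v$, so $c$ is submodular. For cuts $\pi,\pi'$ that are optimal for $p,q$, we get
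\[
F(p\vee q)+F(p\wedge q)\le c(\pi\vee\pi')+c(\pi\wedge\pi')\le F(p)+F(q).
\]
This proves (i). If $p\le q$, the two ends are equal, which proves (ii). Finally, a transshipment $f$ satisfies $\ex_f(t,p_t)=-b(t)p_t/T$ whenever $p_t\in\{0,T\}$. So (iii) is~\eqref{eq:cut} for an optimal cut.
\end{proof}

Part (iii) is the easy direction of the feasibility criterion of Klinz~\cite{HT00}. It is our only use of feasibility. It would also hold if flow could wait at nodes, since positive excesses only lower the left side of~\eqref{eq:cut}.

\section{From Staircases to Integral Flows}\label{sec:flow}

We now reduce the problem to moving the terminal times from $0$ to $T$, one terminal at a time.

\begin{definition}[Staircase]
A \emph{staircase} from $p$ to $q$ is a sequence $p=p^0\le p^1\le\dots\le p^N=q$ in which each step changes at most one coordinate. The \emph{gain} of a terminal $t$ is the sum of $G(p^i)-G(p^{i-1})$ over the steps that change coordinate $t$. A staircase from $\zero$ to $T\one$ is \emph{balanced} if all gains are zero.
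\end{definition}

The gains of a staircase from $p$ to $q$ add up to $G(q)-G(p)$. The next proof builds a flow in which the gain of $t$ is exactly the error in the balance of $t$.

\begin{lemma}\label{lem:flow}
Given a balanced staircase with $N$ steps, we can compute in $\softO(Nm^2)$ time a transshipment with horizon $T$ whose rates are integer-valued step functions with at most $Nmn$ jumps in total.
\end{lemma}

\begin{proof}
Compute an optimal integral flow $x^i$ and an optimal cut $\pi^i$ for each $p^i$, taking $x^0=x^N=0$, $\pi^0=\zero$ and $\pi^N=T\one$. For $i=1,\dots,N-1$ in turn, replace $\pi^i$ by $(\pi^i\vee\pi^{i-1})\wedge T\one$. By Lemma~\ref{lem:basic}(ii) the cuts remain optimal, and now $\pi^0\le\dots\le\pi^N$.

\emph{Construction.} Start with $f=0$. In round $i=1,\dots,N$, decompose $x^i-x^{i-1}$ into at most $m$ cycles and paths between terminals, with positive integer weights. These traverse an arc $a$ forward only if $x^i_a>x^{i-1}_a$, and backward only if $x^i_a<x^{i-1}_a$. Let $P$ be one of them, with weight $y$. Each arc $e=(v,w)$ of $P$ is residual for $x^{i-1}$, and its reverse is residual for $x^i$. Hence~\eqref{eq:slack} gives
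\begin{equation}\label{eq:squeeze}
\pi^{i-1}_w-\pi^{i-1}_v\;\le\;\tau_e\;\le\;\pi^i_w-\pi^i_v .
\end{equation}
Label the first node $v$ of $P$ with $\theta_v=\pi^{i-1}_v$, and continue along each arc $e=(v,w)$ by $\theta_w=\theta_v+\tau_e$. This is consistent, because summing~\eqref{eq:squeeze} shows that a cycle has length zero. By~\eqref{eq:squeeze} and induction along $P$,
\begin{equation}\label{eq:window}
\pi^{i-1}_v\le\theta_v\le\pi^i_v\qquad\text{for every node $v$ of $P$.}
\end{equation}
For each arc $a=(v,w)\in A$ that $P$ traverses forward, raise $f_a$ by $y$ from time $\theta_v$ on. For each one that it traverses backward, lower $f_a$ by $y$ from time $\theta_v$ on. In both cases the change reaches $w$ at time $\theta_v+\tau_a=\theta_w$. So the two changes at a non-terminal node of $P$ act at the same time and cancel, and $f$ conserves flow. The bounds on the runtime and on the number of jumps are immediate.

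\emph{Capacities and horizon.} Fix $a=(v,w)$. The changes to $f_a$ in round $i$ have the same sign and add up to $x^i_a-x^{i-1}_a$. By~\eqref{eq:window}, each of them takes effect at a time in
\begin{equation}\label{eq:both}
[\pi^{i-1}_v,\ \pi^i_v]\;\cap\;[\pi^{i-1}_w-\tau_a,\ \pi^i_w-\tau_a].
\end{equation}
Thus on $[\pi^{i-1}_v,\pi^i_v)$ all earlier rounds have taken effect and no later round has, so $f_a$ lies between $x^{i-1}_a$ and $x^i_a$. Likewise, $f_a=0$ before time $0$, and $f_a=x^N_a=0$ from time $T-\tau_a$ on. So $f$ is a flow over time with horizon $T$.

\emph{Balances.} Strictly between the times $\pi^i_v$ and $\pi^i_w-\tau_a$, in whichever order they come, \eqref{eq:both} shows that the rounds up to $i$ have taken effect and no later round has. So $f_a=x^i_a$ there. For the cut $\pi^i$, the middle term of~\eqref{eq:cut} therefore equals~\eqref{eq:value} for $x^i$, which is $F(p^i)$. Hence
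\[
G(p^i)=\sum_{t\in S}\Bigl(\ex_f(t,p^i_t)+\frac{b(t)\,p^i_t}{T}\Bigr)\qquad\text{for all $i$.}
\]
A step in coordinate $t$ changes only the term of $t$. So the gain of $t$ telescopes to $\ex_f(t,T)+b(t)$, and this is zero by assumption.
\end{proof}

The jumps may occur at fractional times. As there are few of them, this is easy to repair.

\begin{lemma}\label{lem:round}
Let $f$ be a transshipment with horizon $T$ whose rates are integer-valued step functions with $K$ jumps in total. Then an integral transshipment with horizon $T$ can be computed in $\softO(K)$ time.
\end{lemma}

\begin{proof}
Consider the time-expanded network, without building it. For each $a=(v,w)$ and each integer $0\le j<T-\tau_a$, it has an arc $(a,j)$ from $(v,j)$ to $(w,j+\tau_a)$. Merge all copies of each terminal $t$ into one node $t$. Give the arc $(a,j)$ the value $\int_j^{j+1}f_a$. Then the net inflow is $-b(t)$ at each terminal $t$ and zero elsewhere.

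Call $(a,j)$ \emph{critical} if $f_a$ jumps in the open interval $(j,j+1)$. There are at most $K$ critical arcs, and sorting the jumps yields them and their values. All other arcs have integer values, so the net inflow over the critical arcs alone is an integer at every node. Round the critical arcs by (A4), and use the rounded value of $(a,j)$ as the rate $f_a$ on $[j,j+1)$. Net inflows are unchanged, and the rates stay in $[0,u_a]$ because $u_a$ is an integer.
\end{proof}

\section{Finding a Balanced Staircase}\label{sec:stair}

It remains to find a balanced staircase with few steps. We do so recursively on boxes $[p,q]$, in each of which one terminal $s$ is allowed to have a nonzero gain.

\begin{definition}[Admissible Triple]
Let $p\le q$ and $s\in S$. The triple $(p,q,s)$ is \emph{admissible} if $p$ minimizes $G$ over the corners of $[p,q]$ with $s$-coordinate $p_s$, and $q$ minimizes $G$ over the corners with $s$-coordinate $q_s$.
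\end{definition}

Given $s$, we write $p[\delta]$ for the point $p$ with its $s$-coordinate replaced by $\delta$. Algorithm~\ref{alg:stair} picks a time $\delta$ at which moving all other terminals leaves $G$ unchanged. It then either splits the box at a better corner or moves all other terminals while $s$ waits at $\delta$.

\begin{algorithm}[ht]
\caption{$\Stair(p,q,s)$}\label{alg:stair}
\DontPrintSemicolon
\KwData{An admissible triple $(p,q,s)$}
\KwResult{A staircase from $p$ to $q$ in which every terminal other than $s$ has gain zero}
$Z\gets\{t\in S\setminus\{s\}: p_t<q_t\}$\;
\lIf{$Z=\emptyset$}{\Return the single step from $p$ to $q$}
$\delta\gets$ a value in $[p_s,q_s]$ with $G(p[\delta])=G(q[\delta])$\label{line:root}\;
$r\gets$ a corner of $[p[\delta],q[\delta]]$ that minimizes $G$\label{line:sfm}\;
\eIf{$G(r)<G(p[\delta])$}{
  \Return $\Stair(p,r,s)$ followed by $\Stair(r,q,s)$\;
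}{
  $t\gets$ any element of $Z$\;
  \Return the step from $p$ to $p[\delta]$, then $\Stair(p[\delta],q[\delta],t)$, then the step from $q[\delta]$ to $q$\;
}
\end{algorithm}

\begin{lemma}\label{lem:stair}
Algorithm~\ref{alg:stair} is correct. If $z=|Z|\ge1$, it returns at most $3z$ steps and executes Lines~\ref{line:root} and~\ref{line:sfm} at most $2z-1$ times each, recursive calls included.
\end{lemma}

\begin{proof}
We use induction on $z$. The case $z=0$ is trivial, so let $z\ge1$. By admissibility, the continuous function
\[
h(\delta)=G(q[\delta])-G(p[\delta])
\]
satisfies $h(p_s)\ge0\ge h(q_s)$. So the value $\delta$ in Line~\ref{line:root} exists.

Suppose first that $G(r)<G(p[\delta])=G(q[\delta])$. The corners of $[p,r]$ with $s$-coordinate $p_s$ are corners of $[p,q]$, so $p$ minimizes $G$ over them. Those with $s$-coordinate $\delta$ are corners of $[p[\delta],q[\delta]]$, so $r$ minimizes $G$ over them. Thus $(p,r,s)$ is admissible, and by the same argument so is $(r,q,s)$. Since $r$ is neither $p[\delta]$ nor $q[\delta]$, the two calls partition $Z$ into sets of sizes $z_1,z_2\ge1$. By induction, all terminals other than $s$ have gain zero in both parts. There are at most $3z_1+3z_2=3z$ steps and $1+(2z_1-1)+(2z_2-1)=2z-1$ executions.

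Otherwise, both $p[\delta]$ and $q[\delta]$ minimize $G$ over all corners of $[p[\delta],q[\delta]]$. So $(p[\delta],q[\delta],t)$ is admissible, and its set is $Z\setminus\{t\}$. By induction, all terminals other than $t$ have gain zero in the recursive call. The gains of that call add up to $h(\delta)=0$, so $t$ has gain zero as well. The two added steps affect only $s$. For $z=1$ there are three steps and one execution. For $z\ge2$ there are at most $2+3(z-1)\le3z$ steps and $1+(2z-3)\le2z-1$ executions.
\end{proof}

By Lemma~\ref{lem:basic}(iii), the triple $(\zero,T\one,s)$ is admissible for any $s$. The gains of the resulting staircase add up to $G(T\one)-G(\zero)=0$, so $s$ has gain zero too. Hence $\Stair(\zero,T\one,s)$ is balanced.

\section{The Runtime}\label{sec:time}

Line~\ref{line:sfm} is one SFM over the subsets of $Z$, by Lemma~\ref{lem:basic}(i), and takes $\softO(m^2k^3)$ time by (A2) and (A3). For Line~\ref{line:root} we use bisection, discarding in each iteration a whole interval on which $h$ is affine.

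\begin{lemma}\label{lem:root}
Line~\ref{line:root} can be executed in $\softO(m^3)$ time.
\end{lemma}

\begin{proof}
Let $x$ be optimal for $p[\mu]$, where $\mu\in\R$, and let $d$ denote distances along its residual arcs. By~\eqref{eq:slack}, these arcs contain no cycle of negative length. The negative cycle criterion, applied with all terminals merged, says that $x$ is optimal for a vector $p'$ exactly when $p'_{t'}-p'_t\le d(t,t')$ for all $t,t'\in S$. So $x$ is optimal for $p[\delta]$ exactly when
\begin{equation}\label{eq:range}
\max_{t\in S\setminus\{s\}}\bigl(p_t-d(s,t)\bigr)\;\le\;\delta\;\le\;\min_{t\in S\setminus\{s\}}\bigl(p_t+d(t,s)\bigr).
\end{equation}
This interval contains $\mu$, and $F(p[\delta])$ is affine on it by~\eqref{eq:value}. We find it with (A2) and two runs of the Bellman--Ford algorithm, in $\softO(m^2)$ time. The same applies to $q$.

We maintain a \emph{bracket} $[\lambda,\rho]$ with $h(\lambda)\ge0\ge h(\rho)$, starting from $[p_s,q_s]$. Let $\mu$ be its midpoint, and let $[\lambda',\rho']$ be its intersection with the intervals~\eqref{eq:range} for $p$ and for $q$. If $h(\lambda')<0$, continue with $[\lambda,\lambda']$. Otherwise, if $h(\rho')>0$, continue with $[\rho',\rho]$. In the remaining case, $h$ is affine on $[\lambda',\rho']$ with $h(\lambda')\ge0\ge h(\rho')$, and we obtain $\delta$ from a linear equation.

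Suppose there are $J\ge2$ brackets. Their lengths are positive and at least halve each time, so the $2^J$ subset sums of these lengths are distinct. Shortest paths may be taken simple. By~\eqref{eq:range}, every endpoint of a bracket is therefore a combination of the $m+2k$ numbers $\tau_a$, $p_t$, $q_t$ with coefficients in $\{-1,0,1\}$. Every subset sum is then a combination of these numbers with integer coefficients in $[-2J,2J]$. Hence $2^J\le(4J+1)^{m+2k}$, which gives $J=\bigO(m\log m)$.
\end{proof}

All numbers keep polynomial encoding length. Indeed, by~\eqref{eq:value} the final linear equation has an integer slope of absolute value at most $2\sum_a u_a$; if the slope is zero, we take $\delta=\lambda'$. So each execution of Line~\ref{line:root} multiplies the common denominator of all coordinates by at most $2T\sum_a u_a$, and there are fewer than $2k$ executions.

We can now prove the main result.

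\begin{theorem}\label{thm:main}
For a given feasible integer horizon, an integral transshipment can be computed in $\softO(m^2k^4+m^3k)$ time. An integral quickest transshipment can be computed in $\softO(m^2k^5+m^3k^3+m^3n)$ time, and in particular in $\softO(m^2k^5+m^4k^2)$ time.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:stair}, the call $\Stair(\zero,T\one,s)$ returns a balanced staircase with fewer than $3k$ steps, and it executes Lines~\ref{line:root} and~\ref{line:sfm} fewer than $2k$ times. By Lemma~\ref{lem:root}, this takes $\softO(k(m^3+m^2k^3))$ time. Lemmas~\ref{lem:flow} and~\ref{lem:round} turn the staircase into an integral transshipment in $\softO(km^2)$ time. This proves the first claim.

For the second, compute $T^*$ by (A1) and apply the first claim to $T=\lceil T^*\rceil$. This horizon is feasible, and no smaller integer is. The time for (A1) dominates. The last bound follows from $k\le n\le m+1$.
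\end{proof}

\section{Conclusion and Outlook}

An integral transshipment can be obtained from a staircase with fewer than $3k$ steps and one static rounding. This gives a short proof of the bound in~\cite{ABBG25} and closes the gap between the known runtimes for integral and fractional quickest transshipments. The most expensive part is now the computation of the optimal horizon.

For a given horizon, a fractional solution needs one SFM~\cite{SS17}, whereas Algorithm~\ref{alg:stair} may use $2k-3$. It would be interesting to know whether a constant number suffices for integral solutions too.

\end{document}
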